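\documentclass[twoside,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf A Phase Transition in the Spacing of Roots\\ on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ising model on $\Z^d$ gives rise to random polynomials with all roots on the unit circle, and to Dirichlet polynomials which satisfy a functional equation and the Riemann hypothesis but have no Euler product. We prove that for $d\ge2$ the local statistics of their zeros undergo a phase transition. The zeros are Poisson at high temperature and equally spaced at every temperature below the Curie point. If the variables sit on a sufficiently sparse sublattice, the zeros are Poisson at any given temperature above the Curie point. The proof includes a localization theorem for Lee--Yang polynomials which needs no underlying matrix.
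\end{abstract}

\section{Introduction}

Let $V$ be a set with $N$ elements, and write $\Delta$ for the open unit disc and $\T$ for its boundary. We call
\[
Z(z)=\sum_{S\subset V}c(S)z^S,\qquad z^S=\prod_{v\in S}z_v,
\]
a {\it Lee--Yang polynomial} if $c(S)=c(V\setminus S)\ge0$ for all $S$ and $Z$ has no zero in $\Delta^V$. Choose $S$ with probability proportional to $c(S)$, and put $\sigma_v=-1$ on $S$ and $\sigma_v=1$ off $S$. Averages of these {\it spins} are denoted by $\av{\,\cdot\,}$. The theorem of Lee and Yang \cite{LY} says that
\begin{equation}\label{ferro}
c(S)=\prod_{x\in S,\ y\notin S}a_{xy},\qquad 0<a_{xy}=a_{yx}\le1,
\end{equation}
defines a Lee--Yang polynomial. These examples are the {\it ferromagnets}.

Fix {\it weights} $\ell_v>0$ with sum $2\pi$, and let $\phi$ be uniform in $(\R/2\pi\Z)^V$. The symbols $\E$ and $\PP$ refer to $\phi$. The entire function
\[
t\longmapsto Z\big(e^{i(\phi+t\ell)}\big)
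\]
has only real zeros. Their counting measure $\Xi=\Xi_Z$ is a stationary point process, and we will see that it has intensity one. When the weights are equal, this function is a polynomial of degree $N$ in $x=e^{2\pi it/N}$. Up to a constant factor and a rotation of $x$, it then belongs to the set $W_N$ of conjugate reciprocal polynomials with all roots on $\T$, studied by K.~Petersen and C.~Sinclair \cite{PS}.

We consider sequences with $N\to\infty$, and always assume that
\begin{equation}\label{weights}
\max_v\ell_v\le C/N
\end{equation}
for some constant $C$. A sequence is {\it Poisson} if $\Xi$ converges in distribution to the Poisson process of intensity one. It is a {\it clock} if $\Xi$ converges to a uniformly random translate of $\Z$.

Our main example is the Ising model on $\Z^d$ at inverse temperature $\beta$, with variables attached to the sublattice $L\Z^d$. Let $\av{\,\cdot\,}_L^+$ be the plus state of the model in which all spins on $L\Z^d$ are frozen at $+1$. For finite sets $S,\Lambda\subset\Z^d$ put
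\begin{equation}\label{model}
\begin{split}
c(S)&=\Big\langle\exp\Big(-2\beta\sum_{x\in LS}\ \sum_{y\notin LS,\ y\sim x}\sigma_y\Big)\Big\rangle_L^+,\\
Z_\Lambda&=\sum_{S\subset\Lambda}c(S)\big(z^S+z_o\,z^{\Lambda\setminus S}\big).
\end{split}
\end{equation}
Here $y\sim x$ means that $x$ and $y$ are nearest neighbours, and $V=\Lambda\cup\{o\}$, where the extra spin $o$ stands for a wired boundary. When $L=1$ we simply have $c(S)=e^{-2\beta|\partial S|}$, with $\partial S$ the set of edges leaving $S$. Each $Z_\Lambda$ is a Lee--Yang polynomial. We write $\Lambda_n=\{-n,\dots,n\}^d$.

\subsection{Statement of Results}

At $\beta=0$ we have $Z_\Lambda=\prod_v(1+z_v)$, while $Z_\Lambda\to1+z^V$ as $\beta\to\infty$. The first of these is Poisson and the second is a clock. Our main result is that both behaviours persist at fixed $\beta$ as $\Lambda$ grows. Let $\beta_c$ be the critical inverse temperature of the Ising model on $\Z^d$.

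\begin{thm}\label{main}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] If $\beta<\beta_c$, there is $L_0=L_0(\beta,d)$ such that $(Z_{\Lambda_n})$ is Poisson for every $L\ge L_0$. For all sufficiently small $\beta$ one may take $L_0=1$.
\item[(ii)] If $\beta>\beta_c$, then $(Z_{\Lambda_n})$ is a clock for every $L\ge1$.
\end{enumerate}
\end{thm}

So there is a transition for every $L$, and the range of $\beta$ left undecided shrinks to $\beta_c$ as $L\to\infty$.

The theorem has a form in which nothing is random. Assign the first $N$ primes $p_v$ to the elements of $\Lambda_n\cup\{o\}$ in any order, let $q$ be their product, and put
\[
F_n(s)=Z_{\Lambda_n}\big((p_v^{1/2-s})_v\big).
\]
This is a Dirichlet polynomial with positive coefficients, supported on the divisors of $q$. It satisfies $F_n(s)=q^{1/2-s}F_n(1-s)$, and all its zeros have the form $\frac12+i\gamma$. It is an Euler product only when $\beta=0$.

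\begin{cor}\label{dirichlet}
Consider the distribution, along the whole critical line, of the gaps between consecutive numbers $\gamma\log q/2\pi$. As $n\to\infty$ it tends to $e^{-x}\,dx$ in case (i) of Theorem~\ref{main}, and to the point mass at $1$ in case (ii).
\end{cor}

The method behind part (i) uses only pair correlations, and it applies to every Lee--Yang polynomial.

\begin{thm}\label{general}
A sequence of Lee--Yang polynomials is Poisson if each of its members satisfies
\[
\max_u\sum_{x\ne u}\av{\sigma_u\sigma_x}^{1/4}\le\frac14 .
\]
\end{thm}

This includes ferromagnets at high temperature on arbitrary graphs of bounded degree. We also show that strengthening the interaction can only make the zeros more regular. Let $Z*\Psi$ denote the coefficientwise product of $Z$ and $\Psi$.

\begin{thm}\label{compare}
Let $Z$ and $\Psi$ be Lee--Yang polynomials on $V$. For all weights, every $b>0$ and every convex function $f:\R\to\R$,
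\[
\E f\big(\Xi_{Z*\Psi}(0,b]\big)\le\E f\big(\Xi_Z(0,b]\big).
\]
\end{thm}

\begin{cor}\label{thresholds}
Let $d\ge2$ and $L=1$, and fix the sequence of weights. There are thresholds $0<\beta_P\le\beta_C\le\beta_c$ such that $(Z_{\Lambda_n})$ is Poisson for $\beta<\beta_P$, a clock for $\beta>\beta_C$, and neither for $\beta_P<\beta<\beta_C$.
\end{cor}

We do not prove that $\beta_P=\beta_C$, and we do not determine the statistics at $\beta=\beta_c$.

Section~\ref{prelim} collects general facts about $\Xi$. Theorems~\ref{general} and~\ref{main}(i) are proved in Section~\ref{poisson}, and Theorem~\ref{main}(ii) and Corollary~\ref{dirichlet} in Section~\ref{clock}. Section~\ref{comparison} treats Theorem~\ref{compare} and Corollary~\ref{thresholds}.

\subsection{Motivation}

One reason for studying $W_N$ is a question of D.~Farmer, F.~Mezzadri and N.~Snaith \cite{FMS}: how are the zeros of a Dirichlet series spaced if it has a functional equation and satisfies the Riemann hypothesis, but has no Euler product? They modelled such series by polynomials. The Jacobian computed in \cite{FMS,PS} shows that Lebesgue measure on the coefficients leads to the circular orthogonal ensemble. Corollary~\ref{dirichlet} answers the question for a family of actual Dirichlet series, and shows that within a single family the answer can pass from no repulsion to complete rigidity. Here the Riemann hypothesis holds for a structural reason, so there is no conflict with the conjecture of \cite{FMS}, in which it is imposed by conditioning.

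P.~Kurasov and P.~Sarnak \cite{KS} showed that zero sets such as $\Xi$ are Fourier quasicrystals. The work closest to ours is that of L.~Alon and C.~Vinzant \cite{AV}, who proved that these sets have gap distributions. They identified the large $N$ limit in two examples: a product of linear factors gives Poisson gaps, and determinants averaged over the unitary group give the gaps of the circular unitary ensemble.

Theorem~\ref{main} can also be read as an Anderson transition, with the phases $\phi_v$ as the disorder. For an Ising chain this is literally so, since its partition function comes from orthogonal polynomials on the circle \cite{DMY}. In that setting M.~Stoiciu \cite{St} proved Poisson statistics for identically distributed coefficients, and R.~Killip and Stoiciu \cite{KSt} obtained a passage from Poisson to clock statistics by letting the coefficients decay along the chain. In higher dimensions, Poisson statistics for random operators follow from the fractional moment method of M.~Aizenman and S.~Molchanov \cite{AM} and the work of N.~Minami \cite{Mi}. These arguments rest on resolvent identities, which are not available for the Ising model when $d\ge2$. Lemma~\ref{moment} replaces them.

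On the ordered side, M.~Biskup, C.~Borgs, J.~Chayes, L.~Kleinwaks and R.~Koteck\'y \cite{BB} located the individual zeros for $\phi=0$ and very low temperature by means of contour expansions. Part (ii) allows random phases and reaches the critical temperature.

\subsection{Preliminary results about $\Xi$}\label{prelim}

We first list what we use about the Ising model; see \cite{FV} for the standard facts. Throughout, $|\cdot|$ is the maximum norm on $\Z^d$. By Griffiths' inequality, pair correlations in a ferromagnet do not decrease when vertices are merged. Let $m_k$ be the mean of $\sigma_0$ when all spins with $|x|\ge k$ are frozen at $+1$. Then $m_k$ decreases to a limit $m_*$, which is positive for $\beta>\beta_c$. For $\beta<\beta_c$ there is $\mu=\mu(\beta)>0$ such that
\begin{equation}\label{decay}
m_k\le e^{-\mu k}\qquad(k\ge1);
\end{equation}
see \cite{ABF} and \cite[Theorem 1.2]{DRT}. Comparison with bond percolation gives $m_k\le(4d\beta)^k$, so we may assume that $\mu(\beta)\to\infty$ as $\beta\to0$.

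For large $R$, let $G_R$ be the ferromagnet obtained from $\Z^d$, with $a_{xy}=e^{-2\beta}$ on each edge, by merging into one vertex $o$ all sites of $L(\Z^d\setminus\Lambda)$ and all sites outside $\Lambda_R$. The site $Lx$ is labelled $x$ for $x\in\Lambda$.

\begin{prop}\label{limit}
Set all variables of $G_R$ except those in $\Lambda\cup\{o\}$ equal to $1$, and divide by the constant term. The result tends to $Z_\Lambda$ as $R\to\infty$. In particular, $Z_\Lambda$ is a Lee--Yang polynomial.
\end{prop}
\begin{proof}
Changing the spins on $LS$ from $+1$ to $-1$ multiplies the weight of a configuration by the exponential in (\ref{model}). So the coefficient of $z^S$ is the finite volume version of $c(S)$, and it converges to $c(S)$. Spin reversal accounts for the terms containing $z_o$. By Hurwitz's theorem, the Lee--Yang property survives both the specialization and the limit.
\end{proof}

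Now let $Z$ be any Lee--Yang polynomial. Write $Z=A_v+z_vB_v$ with $A_v$ and $B_v$ free of $z_v$, and put $s_v=B_v/A_v$. In the open polydisc $A_v\ne0$ and $|s_v|\le1$, since otherwise $Z$ would vanish there. On the torus $B_v=z^{V\setminus\{v\}}\overline{A_v}$, so $|s_v|=1$ wherever $A_v\ne0$. At such points $z=e^{i\phi}$ we define the {\it influence} of $u$ on $v$ by
\[
g_{vu}(\phi)=\frac{\partial}{\partial\phi_u}\arg(z_vs_v).
\]
It does not depend on $\phi_v$, and $g_{vv}=1$. For $u\ne v$ the map $z_u\mapsto s_v$ is a unimodular constant or an automorphism of $\Delta$. Hence $g_{vu}=|\partial s_v/\partial z_u|$, and as a function of $z_u$ it is either zero or a Poisson kernel
\begin{equation}\label{kernel}
(1-|a|^2)\,|1+az_u|^{-2},\qquad |a|<1.
\end{equation}
In particular $\E g_{vu}\le1$.

Let $\phi^v$ be obtained from $\phi$ by resetting $\phi_v$ to the value, almost surely unique, at which $Z$ vanishes. The next formula is of the kind used by F.~Barra and P.~Gaspard \cite{BG} for quantum graphs; see also \cite{AV}.

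\begin{prop}\label{palm}
Almost surely the points of $\Xi$ are simple, and for every nonnegative Borel function $F$,
\[
\E\sum_{t\in\Xi}F(t,\phi+t\ell)=\sum_v\frac{\ell_v}{2\pi}\int_\R\E F(t,\phi^v)\,dt.
\]
In particular, $\Xi$ has intensity one.
\end{prop}
\begin{proof}
Let $\Sigma=\{\phi:Z(e^{i\phi})=0\}$. As $Z$ has degree one in each variable, it has no repeated factor. So the part of $\Sigma$ on which $\nabla Z=0$ has dimension at most $N-2$, and almost every line in direction $\ell$ misses it. At any other point of $\Sigma$ some $A_v$ is nonzero. There $\Sigma$ is given locally by $\arg(z_vs_v)=\pi$, so its unit normal $\nu$ is proportional to the nonnegative vector $(g_{vu})_u$. Thus $|\ell\cdot\nu|=\sum_v\ell_v|\nu_v|>0$, and the zeros are simple. By the area formula the left side equals
\[
(2\pi)^{-N}\int_\R\int_\Sigma F(t,\cdot)\sum_v\ell_v|\nu_v|\,dS\,dt.
\]
Finally, $|\nu_v|\,dS$ projects to Lebesgue measure in the coordinates other than $\phi_v$.
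\end{proof}

Write $\{x\}=x-\lfloor x\rfloor$, and put
\[
\delta_v(b)=\frac1{2\pi}\int_0^b\sum_u\ell_ug_{vu}(\phi+t\ell)\,dt,\qquad
\eta(b)=\sum_v\frac{\ell_v}{2\pi}\,\E\{\delta_v(b)\}.
\]

\begin{prop}\label{twovalues}
Fix $b>0$ and all phases except $\phi_v$, with $A_v(e^{i\phi})\ne0$. There is an integer $k\ge0$, independent of $\phi_v$, such that
\[
\Xi(0,b]=k+\lfloor\delta_v(b)\rfloor+\xi,\qquad\xi\in\{0,1\}.
\]
The mean of $\xi$ over $\phi_v$ is $\{\delta_v(b)\}$, and $\xi=0$ at $\phi^v$. The same holds for $\Xi[-b,0)$ with $|\delta_v(-b)|$ in place of $\delta_v(b)$.
\end{prop}
\begin{proof}
Along the line we have $Z=A_v(t)(1+w(t))$, where $w=z_vs_v$. The function $w$ is meromorphic, and unimodular on $\R$ away from isolated points. So it is analytic on $\R$, and $w(t)=w(0)e^{2\pi i\delta_v(t)}$ with $\delta_v$ strictly increasing. Take $k$ to be the number of zeros of $A_v(t)$ in $(0,b]$, and count the solutions of $w(t)=-1$. It remains to note that $w(0)$ is uniform on $\T$, and that $w(0)=-1$ at $\phi^v$.
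\end{proof}

\begin{prop}\label{criteria}
We have $\Var\Xi(0,b]=b-2\int_0^b\eta$. Moreover:
\begin{enumerate}
\item[(a)] A sequence is Poisson if and only if $\Var\Xi(0,b]\to b$ for every $b>0$.
\item[(b)] A sequence is a clock if and only if $\Var\Xi(0,1]\to0$, and also if and only if $\PP(\Xi(0,1]=0)\to0$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $v$ with probability $\ell_v/2\pi$, and let $\Xi'$ be the zero set belonging to $\phi^v$, with its point at the origin removed. By stationarity $|\delta_v(-b)|$ has the law of $\delta_v(b)$. So Proposition~\ref{twovalues} shows that, on each of $(0,b]$ and $[-b,0)$, the count of $\Xi$ exceeds that of $\Xi'$ by one with probability $\eta(b)$, and otherwise equals it. For $X=\Xi(0,b]$, Proposition~\ref{palm} gives
\[
\E X(X-1)=\int_0^b\E\,\Xi'(-t,b-t]\,dt=b^2-2\int_0^b\eta,
\]
which is the formula for the variance. In the same way $\E X^3\le b\,\E(X+1)^2$, which is bounded in terms of $b$. Convergence in distribution therefore implies convergence of variances. This proves the necessity of the conditions in (a) and (b).

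Suppose that $\int_0^b\eta\to0$ for every $b$. Let $\psi\ge0$ be a compactly supported step function with jumps at the points $b_j$, and put $\Phi(x)=\E e^{-x\Xi(\psi)}$. By Proposition~\ref{palm},
\[
-\Phi'(x)=\int\psi(t)e^{-x\psi(t)}\,\E e^{-x\Xi'(\psi(t+\cdot))}\,dt.
\]
For almost every $t$, replacing $\Xi'$ by $\Xi$ changes the inner expectation by at most $\sum_j\eta(|b_j-t|)$. Hence $-\Phi'(x)=\Phi(x)\int\psi e^{-x\psi}+o(1)$, uniformly for $0\le x\le1$. It follows that $\Phi(1)\to\exp(-\int(1-e^{-\psi}))$. This is the Laplace functional of the Poisson process, and (a) follows \cite[Chapter 4]{Ka}.

Let $G$ be a typical gap of $\Xi$. As for any simple stationary process of intensity one which is almost surely nonempty, $\E G=1$ and
\begin{equation}\label{void}
\PP(\Xi(0,b]=0)=\E(G-b)_+ .
\end{equation}
If $\Var\Xi(0,1]\to0$, then $\PP(\Xi(0,1]=0)\to0$, and the latter gives $\E|G-1|\to0$. The expected number of gaps which meet $[0,b]$ and differ from $1$ by more than $\varepsilon$ is $\E[(G+b)\mathbf 1_{|G-1|>\varepsilon}]$, which then tends to zero. So every limit of $\Xi$ is a stationary random translate of $\Z$.
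\end{proof}

\subsection{The Case of Two Spins}

Take $Z=1+a(z_1+z_2)+z_1z_2$ with equal weights. The zeros solve
\[
\cos\Big(\pi t+\frac{\phi_1+\phi_2}2\Big)=-a\cos\frac{\phi_1-\phi_2}2,
\]
so the gaps alternate between the values $1\pm\frac2\pi\arcsin\big(a\cos\frac{\phi_1-\phi_2}2\big)$. They are uniform on $[0,2]$ when $a=1$, and they contract towards $1$ as $a$ decreases. This illustrates Theorem~\ref{compare}.

Here $g_{12}$ is the kernel (\ref{kernel}). Its mean is $1$ for every $a<1$, because of a tall, narrow peak at $z_2=-1$ when $a$ is close to $1$. So the first moment cannot detect that the spins are weakly coupled. The moment of order $1/3$ does tend to zero as $a\to1$, and it is this moment that we will use.

\section{The Poisson Phase}\label{poisson}

\subsection{The Decay of Influences}

We begin with a boundary form of the Schwarz--Pick lemma, obtained by the classical device of restricting to an analytic disc.

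\begin{lemma}\label{pick}
Let $s=s_v$, and let $\zeta,\zeta'$ be points of the torus at which $A_v\ne0$. Then
\[
|s(\zeta)-s(\zeta')|\le\sum_{u\ne v}|\zeta_u-\zeta_u'|\sqrt{|\partial_us(\zeta)|\,|\partial_us(\zeta')|}.
\]
\end{lemma}
\begin{proof}
By continuity we may assume that every $d_u=|\zeta_u-\zeta_u'|$ is positive. Given $\lambda_u>0$, there is an automorphism $M_u$ of $\Delta$ with
\[
M_u(1)=\zeta_u,\quad M_u(-1)=\zeta_u',\quad|M_u'(1)|=\frac{\lambda_ud_u}2,\quad|M_u'(-1)|=\frac{d_u}{2\lambda_u}.
\]
The function $f(x)=s((M_u(x))_u)$ is bounded by $1$ in $\Delta$. It is analytic and unimodular at $\pm1$. The Schwarz--Pick inequality at $\pm r$ reads
\[
\frac{|1-f(r)\overline{f(-r)}|^2}{(1+r^2)^2}\le\frac{1-|f(r)|^2}{1-r^2}\cdot\frac{1-|f(-r)|^2}{1-r^2}.
\]
Letting $r\to1$ gives $|f(1)-f(-1)|^2\le4|f'(1)f'(-1)|$. By the chain rule,
\[
|s(\zeta)-s(\zeta')|^2\le\Big(\sum_u\lambda_ud_u|\partial_us(\zeta)|\Big)\Big(\sum_u\lambda_u^{-1}d_u|\partial_us(\zeta')|\Big).
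\]
Take $\lambda_u^2=(|\partial_us(\zeta')|+\varepsilon)/(|\partial_us(\zeta)|+\varepsilon)$ and let $\varepsilon\to0$.
\end{proof}

Put $\Gamma(u,v)=\E\,g_{vu}^{1/3}$.

\begin{lemma}\label{moment}
We have $\Gamma(u,v)=\Gamma(v,u)\le1$, and for $u\ne v$,
\begin{equation}\label{sub}
\Gamma(u,v)\le3\sum_{x\ne u}\av{\sigma_u\sigma_x}^{1/3}\,\Gamma(x,v).
\end{equation}
\end{lemma}
\begin{proof}
The bound $\Gamma\le1$ follows from $\E g_{vu}\le1$. For the symmetry, write $Z=A+Pz_v+Qz_u+Rz_uz_v$. On the torus $|P|=|Q|$. The parameter $a$ in (\ref{kernel}) is $Q/A$ for $g_{vu}$ and $P/A$ for $g_{uv}$, and both influences vanish if $|Q|=|A|$. So they have the same law.

At the point $\mathbf 1=(1,\dots,1)$ we have $s_u=1$. The derivative $\partial_xs_u(\mathbf 1)$ is the probability that $\sigma_x=-1$ given $\sigma_u=-1$, minus the same probability given $\sigma_u=1$. This difference is $\av{\sigma_u\sigma_x}$. It also equals $g_{ux}(0)$, so it is nonnegative.

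Now let $\zeta$ be a zero of $Z$ on the torus. If $A_u(\zeta)\ne0$, then $s_u(\zeta)=-1/\zeta_u$. Differentiating $Z=A_u(1+z_us_u)$ at $\zeta$ gives
\begin{equation}\label{ratio}
|\partial_xs_u|=|B_x|/|A_u|=|A_x|/|A_u|.
\end{equation}
Lemma~\ref{pick}, applied to $s_u$ at $\zeta$ and $\mathbf 1$, therefore yields
\[
|1+\zeta_u|\,|A_u(\zeta)|^{1/2}\le2\sum_{x\ne u}\av{\sigma_u\sigma_x}^{1/2}|A_x(\zeta)|^{1/2}.
\]
This is trivially true when $A_u(\zeta)=0$ as well. Take $\zeta=e^{i\phi^v}$, divide by $|A_v|^{1/2}$, use (\ref{ratio}) for $s_v$, and raise to the power $2/3$. For $u\ne v$ we obtain, almost surely,
\begin{equation}\label{pointwise}
|1+e^{i\phi_u}|^{2/3}g_{vu}^{1/3}\le2^{2/3}\sum_{x\ne u}\av{\sigma_u\sigma_x}^{1/3}g_{vx}^{1/3}.
\end{equation}

It remains to remove the first factor. Let $z$ be uniform on $\T$ and $|a|<1$. The logarithms of $|1+z|$ and $|1+az|$ have mean zero, so Jensen's inequality gives
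\[
\E\,|1+z|^{2/3}|1+az|^{-2/3}\ge1.
\]
On the other hand, subharmonicity and the bound $|1-e^{i\theta}|\ge2|\theta|/\pi$ for $|\theta|\le\pi$ give
\[
\E\,|1+az|^{-2/3}\le\E\,|1-z|^{-2/3}\le3\cdot2^{-2/3}.
\]
In view of (\ref{kernel}), $\E g_{vu}^{1/3}$ is at most $3\cdot2^{-2/3}$ times the mean of the left side of (\ref{pointwise}). This proves (\ref{sub}).
\end{proof}

\begin{lemma}\label{local}
Suppose that for each $\varepsilon>0$ there is $M$ with the following property. For large $N$, all but at most $\varepsilon N$ of the elements $v$ lie in a set $U_v$ such that
\[
|U_v|\le M\qquad\text{and}\qquad\sum_{u\notin U_v}\Gamma(v,u)\le\varepsilon .
\]
Then the sequence is Poisson.
\end{lemma}
\begin{proof}
By Proposition~\ref{criteria} it is enough to show that $\eta(b)\to0$ for each $b>0$. That is, $\delta_v(b)$ must usually lie slightly above an integer.

Fix a nonexceptional $v$. We pass from $\phi$ to $\phi+b\ell$ in two steps, first moving the coordinates outside $U_v$ and then those inside. Let $\phi'$ be the intermediate point, which is again uniform.

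The first step multiplies $z_vs_v$ by $e^{i\alpha_1}$, where we take $|\alpha_1|\le\pi$. By Lemma~\ref{pick} and (\ref{weights}),
\[
|\alpha_1|\le\frac{2bC}N\,Y,\qquad Y=\sum_{u\notin U_v}\sqrt{g_{vu}(\phi)g_{vu}(\phi')}.
\]
Subadditivity of $x^{1/3}$ and the Cauchy--Schwarz inequality give $\E Y^{1/3}\le\varepsilon$. Hence
\[
\PP(|\alpha_1|>b\ell_v)\le\varepsilon\,(2C/N\ell_v)^{1/3}.
\]
The second step multiplies $z_vs_v$ by $e^{i\alpha_2}$, where $\alpha_2$ is the integral of $\sum_{u\in U_v}\ell_ug_{vu}$ over $0\le t\le b$ along the segment. Thus $\alpha_2\ge b\ell_v$ and $\E\alpha_2\le bMC/N$.

We have $2\pi\delta_v(b)\equiv\alpha_1+\alpha_2$ modulo $2\pi$. If $|\alpha_1|\le b\ell_v$, then $0\le\alpha_1+\alpha_2\le2\alpha_2$, and so $\{\delta_v(b)\}\le\alpha_2$. Therefore
\[
\E\{\delta_v(b)\}\le\varepsilon\,(2C/N\ell_v)^{1/3}+bMC/N.
\]
Multiply by $\ell_v/2\pi$ and sum over $v$, using (\ref{weights}) and the trivial bound for the exceptional $v$. We find that $\limsup\eta(b)\le2C\varepsilon$.
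\end{proof}

\subsection{The Proof of Theorem~\ref{general}}

Let $K(u,x)=3\av{\sigma_u\sigma_x}^{1/3}$ for $x\ne u$, and $K(u,u)=0$. Each $\av{\sigma_u\sigma_x}^{1/4}$ is at most $1/4$, so the row sums of $K$ are at most $3\cdot4^{-4/3}<1/2$. Lemma~\ref{moment} gives $\Gamma\le I+K\Gamma$ entrywise, and hence $\Gamma\le\sum_{j\ge0}K^j$.

Fix $\theta>0$, and call a step from $u$ to $x$ {\it heavy} if $\av{\sigma_u\sigma_x}^{1/4}\ge\theta$. At most $1/\theta$ heavy steps leave any point, and the other steps contribute at most $\frac34\theta^{1/3}$ to each row sum. Let $U_v$ consist of the points which can be reached from $v$ in at most $k$ heavy steps. Then $|U_v|\le(1+1/\theta)^k$. A path from $v$ which ends outside $U_v$ either has more than $k$ steps or has a step which is not heavy. So
\[
\sum_{u\notin U_v}\Gamma(v,u)\le\sum_{j>k}2^{-j}+\frac34\theta^{1/3}\sum_{j\ge1}j2^{1-j}=2^{-k}+3\theta^{1/3}.
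\]
This can be made arbitrarily small, and Lemma~\ref{local} applies.

\subsection{The Proof of Theorem~\ref{main}(i)}

Theorem~\ref{general} does not apply directly, since spins near the boundary are correlated through $o$. For $x\in\Lambda_n$ let $r(x)=n+1-|x|$, and agree that $|x-o|=\infty$. Given $y\ne x$, put $k=L\min(|x-y|,r(x))$. In $G_R$, merge all sites at distance at least $k$ from $Lx$. Griffiths' inequality, Proposition~\ref{limit} and (\ref{decay}) give $\av{\sigma_x\sigma_y}\le m_k\le e^{-\mu k}$. So
\[
\av{\sigma_x\sigma_y}^{1/3}\le e^{-\kappa|x-y|}+e^{-\kappa r(x)},\qquad\kappa=\mu L/3.
\]
Choose $L_0$ so that for $L\ge L_0$,
\begin{equation}\label{kappa}
3\sum_{y\in\Z^d\setminus\{0\}}e^{-(\kappa-1)|y|}\le\frac12.
\end{equation}
This only requires $\mu L$ to exceed a constant depending on $d$. In particular $L_0=1$ will do for small $\beta$.

Let $X=\{x\in\Lambda_n:r(x)\le\sqrt n\}$ and fix $u\in V$. For $x\in\Lambda_n\setminus(X\cup\{u\})$, Lemma~\ref{moment} gives
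\[
\Gamma(x,u)\le3\sum_{y\in\Lambda_n\setminus\{x\}}e^{-\kappa|x-y|}\,\Gamma(y,u)+3Ne^{-\kappa\sqrt n}.
\]
By (\ref{kappa}), the function
\[
H(x)=e^{-|x-u|}+e^{-\dist(x,X)}+6Ne^{-\kappa\sqrt n}
\]
satisfies the reverse inequality. At the remaining points of $\Lambda_n$ we have $H\ge1\ge\Gamma(\cdot,u)$. A positive maximum of $\Gamma(\cdot,u)-H$ over $\Lambda_n$ would therefore be at most half of itself. So $\Gamma(\cdot,u)\le H$.

All but $o(N)$ of the sites $v$ have $\dist(v,X)\ge\sqrt n$. For these, and any $j$,
\[
\sum_{u:\,|u-v|>j}\Gamma(v,u)\le\sum_{|y|>j}e^{-|y|}+Ne^{-\sqrt n}+6N^2e^{-\kappa\sqrt n}.
\]
Since $N=(2n+1)^d+1$, the last two terms tend to zero. Lemma~\ref{local} now completes the proof.

\section{The Clock Phase}\label{clock}

\subsection{Complex Magnetic Fields}

The next lemma says that imaginary fields can only strengthen the effect of a real one. Its proof follows the double induction which J.~Ding, J.~Song and R.~Sun \cite{DSS} introduced for real fields of arbitrary sign.

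\begin{lemma}\label{dominate}
Let $Z$ be a ferromagnet (\ref{ferro}) and let $v\in V$. If $|z_u|\le\rho_u\le1$ for all $u\ne v$, then
\[
|B_v(z)|\le s_v(\rho)\,|A_v(z)|.
\]
\end{lemma}
\begin{proof}
We induct on $|V|$, and then on the number of $u$ with $\rho_u<1$. If there are none, then $s_v(\rho)=1$ and the claim is the Lee--Yang theorem. Otherwise choose $w\ne v$ with $\tau=\rho_w<1$. By continuity we may assume that $z$ is in the open polydisc. Write
\[
Z=A\,(1+pz_v+qz_w+rz_vz_w),\qquad s_v=M(z_w)=\frac{p+rz_w}{1+qz_w},
\]
where $A,p,q,r$ depend on the remaining variables. Let $p_0,q_0,r_0$ be the values of $p,q,r$ at $\rho$.

Setting $z_w=0$ gives the ferromagnet on $V\setminus\{w\}$ in the variables $a_{uw}z_u$. So $|p|\le p_0$ by induction, which settles the case $\tau=0$. Setting $z_v=0$ shows in the same way that $|q|\le q_0$. Replacing $\rho_w$ by $1$ and using the inner induction gives
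\[
|M(\zeta)|\le\frac{p_0+r_0}{1+q_0}\qquad(\zeta\in\Delta).
\]
Suppose now that $\tau>0$. By continuity again we may take $0<|z_w|<\tau$. Define $\lambda\in(0,1)$ and $\zeta$ by
\[
\lambda=\frac{\tau(1+q_0)}{1+\tau q_0},\qquad\frac1\zeta=\frac\lambda{z_w}-(1-\lambda)q.
\]
Then $|1/\zeta|>\lambda/\tau-(1-\lambda)q_0=1$, so $\zeta\in\Delta$. We have $1/\zeta+q=\lambda(1/z_w+q)$ and $M(x)=p+(r-pq)/(1/x+q)$. It follows that $M(z_w)=(1-\lambda)p+\lambda M(\zeta)$. Hence
\[
|M(z_w)|\le(1-\lambda)p_0+\lambda\,\frac{p_0+r_0}{1+q_0}=\frac{p_0+\tau r_0}{1+\tau q_0}=s_v(\rho).\qedhere
\]
\end{proof}

\subsection{The Proof of Theorem~\ref{main}(ii)}

For finite $\Lambda\subset\Z^d$ let $D_\Lambda=\sum_{S\subset\Lambda}c(S)z^S$, which is $Z_\Lambda$ at $z_o=0$. For $u\in\Lambda$ we have $D_\Lambda=D_{\Lambda\setminus\{u\}}+z_u\partial_uD_\Lambda$. Apply Lemma~\ref{dominate} to $G_R$ at the vertex $u$, with $\rho_o=0$ and every other radius equal to $1$. Then
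\[
s_u(\rho)=\frac{1-\av{\sigma_u\sigma_o}}{1+\av{\sigma_u\sigma_o}},
\]
and $\av{\sigma_u\sigma_o}\ge m_*>0$ by Griffiths' inequality. Letting $R\to\infty$, we find that
\begin{equation}\label{contract}
|\partial_uD_\Lambda|\le\frac{1-m_*}{1+m_*}\,|D_{\Lambda\setminus\{u\}}|
\end{equation}
on the closed polydisc. By induction on $|\Lambda|$, the polynomial $D_\Lambda$ has no zero there. So
\[
h_u^\Lambda=1-2z_u\partial_uD_\Lambda/D_\Lambda
\]
is holomorphic near the closed polydisc, and $|h_u^\Lambda|\le1/m_*$ by (\ref{contract}). On the torus $s_o=z^\Lambda\overline{D_\Lambda}/D_\Lambda$, and therefore $g_{ou}=\re h_u^\Lambda$.

Averaging a holomorphic function over a phase amounts to setting that variable to zero. So $\E h_u^\Lambda=1$, and for $u\in\Lambda'\subset\Lambda$ the conditional expectation of $h_u^\Lambda$ given the phases in $\Lambda'$ is $h_u^{\Lambda'}$. The numbers $J_r=\E|h_0^{\Lambda_r}|^2$ thus increase to a finite limit $J$. Since $c(S)$ is invariant under translation,
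\begin{equation}\label{mart}
\E\,\big|h_u^\Lambda-h_u^{u+\Lambda_r}\big|^2=\E|h_u^\Lambda|^2-J_r\le J-J_r\qquad\text{if }u+\Lambda_r\subset\Lambda.
\end{equation}

Now take $\Lambda=\Lambda_n$, and consider
\[
T=\frac1{2\pi}\sum_{u\in V}\ell_ug_{ou}=1+\frac1{2\pi}\sum_{u\in\Lambda_n}\ell_u\re\big(h_u^{\Lambda_n}-1\big).
\]
Fix $r$. The $o(N)$ sites with $u+\Lambda_r\not\subset\Lambda_n$ contribute $o(1)$, by (\ref{weights}). At the other sites we replace $h_u^{\Lambda_n}$ by $h_u^{u+\Lambda_r}$. By (\ref{mart}) this changes $T$ by at most $(J-J_r)^{1/2}$ in $L^2$. The new terms are bounded and have mean zero, and those at distance more than $2r$ are independent. So their weighted sum has variance $O(r^d/N)$. Letting $n\to\infty$ and then $r\to\infty$ shows that $\E|T-1|\to0$.

Finally, $\delta_o(1)=\int_0^1T(\phi+t\ell)\,dt$. Proposition~\ref{twovalues} with $v=o$ gives
\[
\PP(\Xi(0,1]=0)\le\E(1-\delta_o(1))_+\le\E|T-1|\to0,
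\]
and Proposition~\ref{criteria}(b) completes the proof.

\subsection{The Proof of Corollary~\ref{dirichlet}}

Put $\ell_v=2\pi\log p_v/\log q$. These weights satisfy (\ref{weights}), since $\log p_v=O(\log N)$ and $q\ge N!$. For real $y$,
\[
F_n\Big(\frac12-iy-\frac{2\pi it}{\log q}\Big)=Z_{\Lambda_n}\big(e^{i(\phi+t\ell)}\big),\qquad\phi_v=y\log p_v.
\]
The numbers $\log p_v$ are rationally independent. So if $y$ is uniform in $[0,H]$, then $\phi$ becomes uniform on the torus as $H\to\infty$. By Hurwitz's theorem the zeros depend continuously on $\phi$. Hence the rescaled zeros of $F_n$, seen from a random height, converge in distribution to $\Xi$. The gap distribution of $F_n$ exists by \cite{AV}, and (\ref{void}) identifies it with the law of $G$.

By Theorem~\ref{main} and (\ref{void}), $\E(G-b)_+$ tends to $e^{-b}$ in case (i) and to $(1-b)_+$ in case (ii). These functions of $b$ are convex, so their right derivatives $-\PP(G>b)$ converge wherever the limit is differentiable. This proves the corollary.

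\section{The Comparison of Lee--Yang Polynomials}\label{comparison}

\subsection{The Proof of Theorem~\ref{compare}}

The {\it contraction} of two variables replaces
\[
Z=A+Pz_u+Qz_v+Rz_uz_v\qquad\text{by}\qquad\widetilde Z=A+Rz_w.
\]
By the lemma of T.~Asano \cite{As,Ru}, $\widetilde Z$ is a Lee--Yang polynomial if $Z$ is. We give the new variable the weight $\ell_u+\ell_v$. Let $X$ and $\widetilde X$ be the numbers of zeros in $(0,b]$ before and after contraction. We claim that
\begin{equation}\label{onestep}
\E f(\widetilde X)\le\E f(X).
\end{equation}

Let $\Theta=\im\log Z$, using the branch on the polydisc with $\Theta(0)=0$. Introducing the variables one at a time expresses $Z/Z(0)$ as a product of $N$ factors $1+z_xs_x$, each with positive real part. So $|\Theta|\le N\pi/2$. The function $\Theta$ extends continuously to the points of the torus where $Z\ne0$. Along the line $\phi+t\ell$, the function $e^{-\pi it}Z$ is a constant multiple of a real function. So $\Theta$ increases at rate $\pi$ between zeros and drops by $\pi$ at each zero. Almost surely, then,
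\begin{equation}\label{arg}
X=b-\frac1\pi\Big(\Theta\big(e^{i(\phi+b\ell)}\big)-\Theta\big(e^{i\phi}\big)\Big).
\end{equation}

Fix all phases except $\phi_u$ and $\phi_v$. By the mean value property and bounded convergence, averaging (\ref{arg}) over these two phases replaces $Z$ by $A$. Averaging the formula for $\widetilde X$ over $\phi_w$ gives the same result. So $X$ and $\widetilde X$ have the same conditional mean $m$. Let $\bar f$ be the piecewise linear function which agrees with $f$ on $\Z$; it is convex. By Proposition~\ref{twovalues}, $\widetilde X$ takes at most two values, and they are consecutive integers. So the conditional mean of $f(\widetilde X)$ is $\bar f(m)$. That of $f(X)$ is at least $\bar f(m)$ by Jensen's inequality. This proves (\ref{onestep}).

Now start from the Lee--Yang polynomial $Z(z)\Psi(z')$, with weight $(1-\varepsilon)\ell_v$ on $z_v$ and $\varepsilon\ell_v$ on $z_v'$. Contracting each pair $z_v,z_v'$ in turn produces $Z*\Psi$ with weights $\ell$. Therefore
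\[
\E f\big(\Xi_{Z*\Psi}(0,b]\big)\le\E f\big(\Xi_Z(0,(1-\varepsilon)b]+\Xi_\Psi(0,\varepsilon b]\big),
\]
where the two processes on the right are independent. The counts are bounded, by (\ref{arg}), and the theorem follows on letting $\varepsilon\to0$.

\subsection{The Proof of Corollary~\ref{thresholds}}

Let $L=1$ and $\beta'>\beta$. The polynomial $Z_\Lambda$ at $\beta'$ is the coefficientwise product of those at $\beta$ and at $\beta'-\beta$. By Theorem~\ref{compare}, $\Var\Xi(0,b]$ is a nonincreasing function of $\beta$, and it never exceeds $b$. So Proposition~\ref{criteria} shows that the Poisson property passes to all smaller $\beta$, and the clock property to all larger $\beta$. This defines $\beta_P\le\beta_C$, and Theorem~\ref{main} gives $\beta_P>0$ and $\beta_C\le\beta_c$.

\section{Acknowledgments}

The use of fractional moments and the decoupling step in Lemma~\ref{moment} are modelled on \cite{AM}. Comparing a process with its Palm version is the standard Chen--Stein route to a Poisson limit. The idea that averaging a local density leads to clock spacing appears, for Jacobi matrices, in the work of A.~Avila, Y.~Last and B.~Simon \cite{ALS}.

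\begin{thebibliography}{99}

\bibitem{ABF} M.~Aizenman, D.~Barsky and R.~Fern\'andez, The phase transition in a general class of Ising-type models is sharp, {\it J. Stat. Phys.} 47 (1987), 343--374.

\bibitem{AM} M.~Aizenman and S.~Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, {\it Comm. Math. Phys.} 157 (1993), 245--278.

\bibitem{AV} L.~Alon and C.~Vinzant, Gap distributions of Fourier quasicrystals with integer weights via Lee--Yang polynomials, {\it Rev. Mat. Iberoam.} 40 (2024), 2203--2250.

\bibitem{As} T.~Asano, Theorems on the partition functions of the Heisenberg ferromagnets, {\it J. Phys. Soc. Japan} 29 (1970), 350--359.

\bibitem{ALS} A.~Avila, Y.~Last and B.~Simon, Bulk universality and clock spacing of zeros for ergodic Jacobi matrices with absolutely continuous spectrum, {\it Anal. PDE} 3 (2010), 81--108.

\bibitem{BG} F.~Barra and P.~Gaspard, On the level spacing distribution in quantum graphs, {\it J. Stat. Phys.} 101 (2000), 283--319.

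\bibitem{BB} M.~Biskup, C.~Borgs, J.~Chayes, L.~Kleinwaks and R.~Koteck\'y, Partition function zeros at first-order phase transitions: a general analysis, {\it Comm. Math. Phys.} 251 (2004), 79--131.

\bibitem{DMY} D.~Damanik, P.~Munger and W.~Yessen, Orthogonal polynomials on the unit circle with Fibonacci Verblunsky coefficients, II. Applications, {\it J. Stat. Phys.} 153 (2013), 339--362.

\bibitem{DSS} J.~Ding, J.~Song and R.~Sun, A new correlation inequality for Ising models with external fields, {\it Probab. Theory Related Fields} 186 (2023), 477--492.

\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees, {\it Ann. of Math.} 189 (2019), 75--99.

\bibitem{FMS} D.~Farmer, F.~Mezzadri and N.~Snaith, Random polynomials, random matrices and $L$-functions, {\it Nonlinearity} 19 (2006), 919--936.

\bibitem{FV} S.~Friedli and Y.~Velenik, {\it Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

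\bibitem{Ka} O.~Kallenberg, {\it Random Measures, Theory and Applications}, Springer, 2017.

\bibitem{KSt} R.~Killip and M.~Stoiciu, Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles, {\it Duke Math. J.} 146 (2009), 361--399.

\bibitem{KS} P.~Kurasov and P.~Sarnak, Stable polynomials and crystalline measures, {\it J. Math. Phys.} 61 (2020), 083501.

\bibitem{LY} T.~D.~Lee and C.~N.~Yang, Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model, {\it Phys. Rev.} 87 (1952), 410--419.

\bibitem{Mi} N.~Minami, Local fluctuation of the spectrum of a multidimensional Anderson tight binding model, {\it Comm. Math. Phys.} 177 (1996), 709--725.

\bibitem{PS} K.~Petersen and C.~Sinclair, Conjugate reciprocal polynomials with all roots on the unit circle, {\it Canad. J. Math.} 60 (2008), 1149--1167.

\bibitem{Ru} D.~Ruelle, Characterization of Lee--Yang polynomials, {\it Ann. of Math.} 171 (2010), 589--603.

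\bibitem{St} M.~Stoiciu, The statistical distribution of the zeros of random paraorthogonal polynomials on the unit circle, {\it J. Approx. Theory} 139 (2006), 29--64.

\end{thebibliography}
\end{document}
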